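\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\lw}{lw}
\DeclareMathOperator{\Flt}{Flt}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title{Intrinsicness of the Newton polytope for hypersurfaces in $(\PP^1)^n$ and other toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
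\noindent Let $n\geq 3$, and suppose that two non-degenerate Laurent polynomials in $n$ variables, with Newton polytopes $\Delta$ and $\Delta'$, define birationally equivalent hypersurfaces. Write $\Delta^{(1)}$ for the convex hull of the interior lattice points of $\Delta$. We prove that if $\Delta^{(1)}$ has an interior lattice point, then $\Delta^{(1)}$ and $\Delta'^{(1)}$ are unimodularly equivalent, so are the two Fine interiors, and the birational equivalence extends to the ambient tori. This covers every polytope of sufficiently large lattice width. The same conclusions hold for every smooth hypersurface with ample adjoint class in a smooth projective toric variety. In particular, the intrinsicness theorem of Castryck and Cools for curves on $\PP^1\times\PP^1$ extends to $(\PP^1)^n$, and their exception in genus $4$ has no counterpart for $n\geq 3$. The main tool is a Lefschetz-type theorem for roots of monomials in sections of a line bundle.
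\end{abstract}

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic zero. An irreducible Laurent polynomial $f\in k[x_1^{\pm1},\ldots,x_n^{\pm1}]$ cuts out a hypersurface $U(f)$ in the torus $\TT^n=(k^*)^n$, and its exponent vectors span its \emph{Newton polytope} $\Delta=\Delta(f)\subset\RR^n$. One calls $f$ \emph{non-degenerate} if, for each face $\sigma\subset\Delta$, the part of $f$ supported on $\sigma$ has no common zero with its partial derivatives in $\TT^n$. In that case the closure of $U(f)$ in a suitable smooth projective toric variety is smooth \cite{Kho1}. This last property is the only one we need, and we call $f$ \emph{weakly non-degenerate} whenever it holds.

Two smaller polytopes govern the birational geometry of $U(f)$. The first is the convex hull $\Delta^{(1)}$ of the interior lattice points of $\Delta$. The second is the \emph{Fine interior} \cite[Appendix to \S4]{Reid}
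$$F(\Delta)=\Big\{\,u\in\RR^n \;\Big|\; \langle u,\nu\rangle\geq \min_{v\in\Delta}\langle v,\nu\rangle+1 \text{ for all } \nu\in\ZZ^n\setminus\{0\}\,\Big\},$$
a rational polytope with the same lattice points as $\Delta^{(1)}$. The two coincide if $n=2$, but $F(\Delta)$ can be larger if $n\geq3$. For non-degenerate $f$, the geometric genus is the number of lattice points of $\Delta^{(1)}$ \cite{Kho2}, while $F(\Delta)$ determines the Kodaira dimension, the canonical volume \cite{Bat} and all plurigenera \cite{Gie}.

Castryck and Cools \cite{CC2} asked the converse question for curves: does the birational class of $U(f)$ determine $\Delta^{(1)}$ up to a \emph{unimodular transformation}, that is, an affine automorphism of $\ZZ^n$? If so, the Newton polytope is said to be \emph{intrinsic}. The answer is yes for hyperelliptic curves, trigonal curves of genus at least $5$, smooth plane curves, and tetragonal curves of genus $2$ or $3$ modulo $4$ \cite{CC1,CC2}. The main theorem of \cite{CC3}, proved by computing scrollar Betti numbers, adds the smooth curves of genus $g\neq4$ on $\PP^1\times\PP^1$: for these $\Delta^{(1)}$ has to be empty or a rectangle. Genus $4$ is a true exception. Some curves of that genus have one model for which $\Delta^{(1)}$ is the unit square, and another for which it is the triangle $\Upsilon$ with vertices $(-1,-1),(1,0),(0,1)$.

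In higher dimension, isomorphisms between hypersurfaces are known to extend to the ambient spaces, under mild conditions, when both ambient spaces are projective spaces \cite{MM} or weighted projective spaces \cite{Ess}. For singular hypersurfaces in general, a birational equivalence need not come from a Cremona transformation \cite{MP}. The difficulty in the intrinsicness problem is that nothing is known in advance about the second toric variety.

This paper treats the problem in all dimensions $n\geq3$. Let $f$ and $f'$ be weakly non-degenerate, with Newton polytopes $\Delta$ and $\Delta'$, and assume that $U(f)$ and $U(f')$ are birationally equivalent. Theorem~\ref{thm_main} in Section~\ref{sec_intr} states that $\Delta'^{(1)}$ is unimodularly equivalent to $\Delta^{(1)}$ under any one of the following conditions, each of which involves $\Delta$ only:
\begin{enumerate}
\item[(a)] $\Delta^{(1)}$ has a lattice point in its relative interior;
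\item[(b)] $\Delta^{(1)}$ contains a unimodular copy of the unit cube of dimension $\dim\Delta^{(1)}$;
\item[(c)] $F(\Delta)$ is a smooth lattice polytope of dimension $n$.
\end{enumerate}
If $\dim\Delta^{(1)}=n$, the theorem also says that the Fine interiors are equivalent, and that every birational map between the hypersurfaces extends to a birational map between the tori. The genus $4$ example shows that the bound $n\geq3$ is needed in all three cases, since $\Upsilon$ satisfies (a) and the unit square satisfies (b) and (c).

Section~\ref{sec_appl} draws three consequences. Condition (b) gives intrinsicness for smooth hypersurfaces in $(\PP^1)^n$ of every multidegree. Condition (c) gives it for smooth hypersurfaces with ample adjoint class in any smooth projective toric variety, which includes the higher-dimensional analogues of the Hirzebruch surfaces asked about in \cite{CC3}. Condition (a) gives it for all $\Delta$ whose lattice width exceeds a constant depending only on $n$. We do not know whether the conditions can be dropped altogether; see Section~\ref{sec_open}.

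The proof does not use syzygies. The monomial canonical forms of one model lift uniquely to the ambient variety of the other, and the task is to show that the lifts still behave like monomials. This can only fail if their zero loci are highly tangent to the hypersurface. In Section~\ref{sec_roots} we show that for $n\geq3$ there is never enough tangency. That section is independent of toric geometry. It uses the Hodge index theorem in the manner of Nori's weak Lefschetz theorem \cite{Nori}, together with the negativity arguments behind the Zariski decomposition \cite{Zar}.

\textbf{Notations.} Unimodular equivalence of polytopes is denoted by $\cong$. A lattice polytope of dimension $n$ is \emph{smooth} if the primitive edge vectors at each vertex form a basis of $\ZZ^n$. A $\QQ$-divisor is \emph{big} if it is $\QQ$-linearly equivalent to the sum of an ample and an effective $\QQ$-divisor. For a lattice $\Lambda$, we write $k(\Lambda)$ for the fraction field of $k[\Lambda]$. Hypersurfaces are irreducible.

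\section{Roots along a hypersurface} \label{sec_roots}

\subsection{Definition of the slope}

Let $X$ be a smooth variety, $Z\subset X$ a smooth hypersurface and $G$ a prime divisor on $Z$. The local ring $\OO_{X,G}$ is regular of dimension two. Choose generators $z,\tau$ of its maximal ideal such that $\tau$ is a local equation of $Z$. For real numbers $w\geq1$ and $\lambda$, consider the ideals
$$I(w,\lambda)=(\,z^i\tau^j \mid i+jw\geq\lambda\,), \qquad I^+(w,\lambda)=(\,z^i\tau^j \mid i+jw>\lambda\,).$$
Because $w\geq1$, they do not depend on the choice of $z$ and $\tau$.

\begin{definition}
Let $a\in\OO_{X,G}$ be not divisible by $\tau$, and put $\mu=\ord_G(a|_Z)$. The \emph{slope} $w_G(a)$ is the least $w\geq1$ such that $a\in I(w,\mu)$.
\end{definition}

The ideals $I(w,\mu)$ increase with $w$ and jump at finitely many rational values. If $\mu\geq1$ then $a\in(z^\mu,\tau)=I(\mu,\mu)$. So the slope exists, is rational, and satisfies
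\begin{equation} \label{eq_slopebound}
1\leq w_G(a)\leq\mu \quad\text{if } \mu\geq1,
\end{equation}
while $w_G(a)=1$ if $\mu=0$. For instance, $z^\mu$ has slope $1$ and $z^\mu-\tau$ has slope $\mu$. Multiplying by a unit does not change the slope, so it is also defined for sections of line bundles.

\subsection{Curves on surfaces}

On a surface, roots extend from a curve as soon as the total slope is smaller than its self-intersection.

\begin{lemma} \label{lem_surface}
Let $\Gamma$ be a smooth irreducible curve on a smooth projective surface $S$. Let $p_1,\ldots,p_l\in\Gamma$ be distinct points and let $w_1,\ldots,w_l\geq1$ be rational numbers with
$$w_1+\cdots+w_l<\Gamma^2.$$
Let $\rho\in k(S)^*$ be a unit at all other points of $\Gamma$, and suppose that for each $s$ it is a product of integer powers of elements of $\OO_{S,p_s}$ of slope at most $w_s$. If $\rho|_\Gamma$ is an $r$-th power in $k(\Gamma)$, then $\rho$ is an $r$-th power in $k(S)$.
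\end{lemma}

\begin{proof}
At each $p_s$, write $w_s=\alpha/\beta$ in lowest terms and perform the weighted blow-up that gives $z$ weight $\beta$ and $\tau$ weight $\alpha$. The result is a normal projective surface $S^+$ with cyclic quotient singularities, on which the strict transform $\Gamma^+$ is isomorphic to $\Gamma$. The exceptional curve over $p_s$ has self-intersection $-1/(\alpha\beta)$ and has multiplicity $\alpha$ in the pull-back of $\Gamma$. Hence
$$(\Gamma^+)^2=\Gamma^2-(w_1+\cdots+w_l)>0.$$

Let $p_s^+\in\Gamma^+$ be the point over $p_s$. A Laurent monomial $z^i\tau^j$ is regular at $p_s^+$ if $j\geq0$ and $i+jw_s\geq0$. So if $a$ has slope at most $w_s$ and $\mu=\ord_{p_s}(a|_\Gamma)$, then $a/z^\mu$ is regular at $p_s^+$. It is a unit there, because its restriction to $\Gamma^+$ is one. It follows that $\rho$ is a unit times $z^m$ at $p_s^+$, where $m=\ord_{p_s}(\rho|_\Gamma)$ is a multiple of $r$. Thus at every point of $\Gamma^+$ the function $\rho$ is a unit times an $r$-th power.

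Let $\widetilde S$ be the normalization of $S^+$ in the field $k(S)(\rho^{1/r})$, and let $e$ be its degree over $S^+$. By the above, $\widetilde S\to S^+$ is \'etale over a neighbourhood of $\Gamma^+$. Since $\rho|_\Gamma$ is an $r$-th power, the preimage of $\Gamma^+$ consists of $e$ disjoint copies of $\Gamma^+$. Each copy is $\QQ$-Cartier with self-intersection $(\Gamma^+)^2>0$. The Hodge index theorem, applied on a resolution of $\widetilde S$, forces $e=1$.
\end{proof}

\subsection{Surfaces on threefolds}

Let $X$ be a smooth projective variety and $Z\subset X$ a smooth hypersurface, and write $N$ for the class of $\OO_X(Z)|_Z$. If $a$ is a section of a line bundle on $X$ that does not vanish identically on $Z$, put
$$W(a)=\sum_G w_G(a)\,G,$$
where $G$ runs over the components of $\dv(a|_Z)$. By \eqref{eq_slopebound} we have $W(a)\leq\dv(a|_Z)$. The next lemma has no analogue when $Z$ is a curve.

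\begin{lemma} \label{lem_steep}
Suppose that $\dim X=3$. If $w_G(a)>1$, then $(N-W(a))\cdot G\leq0$.
\end{lemma}

\begin{proof}
Put $w=w_G(a)$ and $\mu=\ord_G(a|_Z)$. After trivializing the line bundle we can write
$$a\equiv\sum_j\alpha_j\,z^{\mu-jw}\tau^j \mod I^+(w,\mu), \qquad \alpha_j\in\OO_{X,G},$$
the sum being over those $j\geq0$ for which $\mu-jw$ is a non-negative integer. Here $\alpha_0$ is a unit. Moreover $\alpha_j$ is a unit for some $j\geq1$, for otherwise $a$ would lie in $(z^\mu)+I^+(w,\mu)$, which is contained in $I(w-\varepsilon,\mu)$ for small $\varepsilon>0$. Fix such a $j$.

Cover $G$ by open subsets of $X$ on which we have a trivialization of the line bundle, an equation $\tau$ of $Z$, and a vector field $\partial$ with $\partial\tau=1$. On each of them define
$$b=\frac{\partial^ja}{j!\,a}\Big|_Z\ \in k(Z).$$
Let $G'$ be a component of $\dv(a|_Z)$ that meets the open set, and let $w'=w_{G'}(a)$. In $\OO_{X,G'}$ the derivation $\partial$ maps $I(w',\lambda)$ into $I(w',\lambda-w')$, because $w'\geq1$. Hence $\ord_{G'}(b)\geq-jw'$. There are no other poles on the open set, so the poles of $b$ are bounded by $jW(a)$. Choose $q\geq1$ such that $qW(a)$ is integral, and view $\tau$ as a local generator of $\OO_Z(-N)$. Then $(b\tau^j)^q$ is a local section of the line bundle
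$$\mathcal{M}=\OO_Z\big(jq\,(W(a)-N)\big).$$

Now work in $\OO_{X,G}$. The derivation $\partial$ maps $I^+(w,\lambda)$ into $I^+(w,\lambda-w)$, and since $w>1$ we have
$$\partial(\alpha z^i\tau^l)\equiv l\,\alpha z^i\tau^{l-1} \mod I^+\big(w,i+(l-1)w\big)$$
for all $\alpha\in\OO_{X,G}$. Therefore
$$(z^{jw}b)|_G=(\alpha_j/\alpha_0)|_G\neq0.$$
For fixed $z$, this function does not depend on $\partial$ or on the trivialization, and it is multiplied by $\eta^{-j}$ when $\tau$ is multiplied by a unit $\eta$. So the local sections $(b\tau^j)^q$ restrict to non-zero sections of $\mathcal{M}|_G$ that agree on overlaps. We conclude that $\deg\mathcal{M}|_G\geq0$.
\end{proof}

For the rest of this section we work under the following assumptions:
\begin{enumerate}
\item[(i)] $L$ is a line bundle on $X$ such that $N-L|_Z$ is big;
\item[(ii)] $a_0,\ldots,a_s\in H^0(X,L)$ do not vanish identically on $Z$;
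\item[(iii)] for each $i$, the zero set of $a_i|_Z$ is contained in that of $a_0|_Z$.
\end{enumerate}
Let $C$ be the reduced divisor underlying $\dv(a_0|_Z)$, and define
$$W=\sum_{G\subset C}\ \max_i w_G(a_i)\cdot G.$$

\begin{lemma} \label{lem_big}
If $\dim X=3$, then $N-W$ is big.
\end{lemma}

\begin{proof}
By (i) and $C\leq\dv(a_0|_Z)$, the class $N-C$ is big. Write $N-C\sim_\QQ H+R$ with $H$ ample and $R$ effective. Put
$$E_i=\sum_{G\subset C}\big(w_G(a_i)-1\big)\,G,$$
so that $W-C$ is the coefficientwise maximum of the $E_i$. It suffices to prove that $E_i\leq R$ for every $i$. Fix $i$.

We first show that the components of $E_i$ have a negative definite intersection matrix. By (i) and $W(a_i)\leq\dv(a_i|_Z)$, the class $N-W(a_i)$ is big, say $N-W(a_i)\sim_\QQ H_1+R_1$ with $H_1$ ample and $R_1$ effective. Lemma~\ref{lem_steep} gives $R_1\cdot G<0$ for each component $G$ of $E_i$. Let $R_2=\sum_G r_GG$ be the part of $R_1$ that is supported on these components. Then $R_2\cdot G<0$ for each of them, and in particular all $r_G$ are positive. Negative definiteness follows from the identity
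$$\Big(\sum_Gt_Gr_GG\Big)^2=\sum_Gt_G^2\,r_G\,(R_2\cdot G)-\sum_{\{G,G'\}}(t_G-t_{G'})^2\,r_Gr_{G'}\,(G\cdot G').$$

The divisor $C+E_i-W(a_i)$ is the sum of the components of $C$ along which $a_i$ does not vanish. It is effective and has no component in common with $E_i$. So Lemma~\ref{lem_steep} yields $(N-C-E_i)\cdot G\leq0$, and hence
\begin{equation} \label{eq_neg}
(R-E_i)\cdot G<0 \quad\text{for each component $G$ of $E_i$.}
\end{equation}
Write $R-E_i=R^+-R^-$ with $R^+$ and $R^-$ effective and without common components. Then $R^-$ is supported on $E_i$. If it were non-zero, we would get $(R-E_i)\cdot R^-\geq-(R^-)^2>0$, contradicting \eqref{eq_neg}. Thus $E_i\leq R$.
\end{proof}

\subsection{The general case}

Combining the two preceding subsections gives the main result of this section.

\begin{theorem} \label{thm_roots}
Let $Z$ be a smooth hypersurface in a smooth projective variety $X$ of dimension at least $3$, and assume \emph{(i)--(iii)}. Let
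$$\rho=\prod_{i=1}^s(a_i/a_0)^{c_i}, \qquad c_i\in\ZZ.$$
If $\rho|_Z$ is an $r$-th power in $k(Z)$, then $\rho$ is an $r$-th power in $k(X)$. If $\rho|_Z=1$, then $\rho=1$.
\end{theorem}

\begin{proof}
Suppose that $\rho|_Z$ is an $r$-th power and $\rho$ is not. Adjoining an $r$-th root of $\rho$ gives an irreducible \'etale cover, of degree greater than $1$, of a dense open subset of $X$. By Bertini's irreducibility theorem \cite[Thm.~6.3]{Jou}, this cover stays irreducible over a general hyperplane section of $X$. So the restriction of $\rho$ to such a section is still not an $r$-th power. Conditions (i)--(iii) also pass to general hyperplane sections, and so does the smoothness and irreducibility of $X$ and $Z$. We may therefore assume that $\dim X=3$.

Let $S$ be a general hyperplane section of $X$. Again $\rho|_S$ is not an $r$-th power. The curve $\Gamma=S\cap Z$ is smooth and irreducible, $\rho|_\Gamma$ is an $r$-th power, and $\Gamma$ meets each component $G$ of $C$ transversally in general points of $G$. At such a point $p$, the functions $z,\tau\in\OO_{X,G}$ restrict to local parameters on $S$, and $\ord_p(a_i|_\Gamma)=\ord_G(a_i|_Z)$. A relation $a_i\in I(w,\mu)$ holds near a general point of $G$ and can be restricted to $S$. Hence the slope of $a_i|_S$ at $p$ is at most $w_G(a_i)$. Outside $C$, the $a_i$ have no zeroes on $\Gamma$.

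Attach to each $p\in\Gamma\cap G$ the coefficient of $G$ in $W$. These numbers add up to $W\cdot\Gamma$. Since $\Gamma$ is ample on $Z$, Lemma~\ref{lem_big} gives $W\cdot\Gamma<N\cdot\Gamma$, and $N\cdot\Gamma$ is the self-intersection of $\Gamma$ on $S$. By Lemma~\ref{lem_surface}, $\rho|_S$ is an $r$-th power, which is a contradiction.

If $\rho|_Z=1$, then $\rho$ is an $r$-th power for every $r$. So its divisor is zero, and $\rho$ is the constant $1$.
\end{proof}

\section{Intrinsicness in dimension at least three} \label{sec_intr}

\subsection{The adjoint ring}

From now on $n\geq3$. Let $f$ be weakly non-degenerate with Newton polytope $\Delta$, and let $X\supset\TT^n$ be a smooth projective toric variety in which the closure $Z$ of $U(f)$ is smooth. The form $\Omega=\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_n}{x_n}$ has a simple pole along every torus-invariant prime divisor. We call
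$$\mathcal{R}(f)=\bigoplus_{m\geq0}H^0\big(X,m(K_X+Z)\big)$$
the \emph{adjoint ring}. The following facts are standard; compare \cite{Bat}.

\begin{lemma} \label{lem_adjoint}
Let $m\geq1$.
\begin{enumerate}
\item[(1)] The space $H^0(X,m(K_X+Z))$ consists of the rational $m$-canonical forms with a pole of order at most $m$ along $Z$ and no pole along any other divisorial valuation of $k(X)$.
\item[(2)] The forms $x^u(\Omega/f)^m$ with $u\in mF(\Delta)\cap\ZZ^n$ are a basis of this space, and $F(\Delta)$ is the polytope of the class $K_X+Z$.
\item[(3)] The residue map $H^0(X,K_X+Z)\to H^0(Z,K_Z)$ is an isomorphism.
\item[(4)] The class $-K_X|_Z$ is big.
\end{enumerate}
\end{lemma}

\begin{proof}
A pair consisting of a smooth variety and a smooth divisor has non-negative discrepancies along all exceptional divisors \cite[Cor.~2.31]{KM}, which is (1).

Let $Q\supset F(\Delta)$ be the rational polytope obtained by imposing the inequalities that define $F(\Delta)$ only for the primitive ray generators $\nu$ of the fan of $X$. It is the polytope of $K_X+Z$, and the forms $x^u(\Omega/f)^m$ with $u\in mQ\cap\ZZ^n$ are a basis of $H^0(X,m(K_X+Z))$. Applying (1) to the toric valuations of all primitive vectors $\nu$ shows that each such $u$ lies in $mF(\Delta)$. So all rational points of $Q$ lie in $F(\Delta)$, whence $Q=F(\Delta)$ and (2).

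Statement (3) follows from $H^0(X,K_X)=H^1(X,K_X)=0$. For (4), note that a large multiple of the toric boundary is the sum of an ample and an effective torus-invariant divisor, and that $Z$ is not contained in the boundary.
\end{proof}

By (2), $\mathcal{R}(f)$ is the algebra of the monoid of lattice points in the cone over $F(\Delta)\times\{1\}$. To pass from algebras back to polytopes we use a graded version of a theorem of Gubeladze \cite{Gub}, whose short proof we recall.

\begin{lemma} \label{lem_monoid}
Let $\mathcal{H},\mathcal{H}'\subset\ZZ^n\times\ZZ$ be finitely generated monoids, graded by the last coordinate, whose non-zero elements have positive degree. If $k[\mathcal{H}]$ and $k[\mathcal{H}']$ are isomorphic as graded algebras, then there is a degree-preserving isomorphism $\mathcal{H}\to\mathcal{H}'$.
\end{lemma}

\begin{proof}
Identify the two algebras. Their graded automorphisms form a linear algebraic group, which contains the tori $\Spec k[\ZZ\mathcal{H}]$ and $\Spec k[\ZZ\mathcal{H}']$. Both have dimension $\dim k[\mathcal{H}]$, and no torus of larger dimension acts faithfully on $\Spec k[\mathcal{H}]$. So they are maximal tori, hence conjugate. A conjugating automorphism matches their weight spaces, which are the lines spanned by the monomials.
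\end{proof}

\subsection{Lifting monomials}

Let $f'$ be a second weakly non-degenerate Laurent polynomial in $n$ variables. All objects attached to it carry a prime; in particular, the two tori are $T\subset X$ and $T'\subset X'$. Fix a birational map $\varphi:U(f')\dashrightarrow U(f)$, and use it to identify the function fields and the canonical forms of $Z$ and $Z'$. Put
$$P=\Delta^{(1)}, \qquad A=P\cap\ZZ^n.$$
By Lemma~\ref{lem_adjoint}, both $\sharp A$ and $\sharp A'$ equal the geometric genus. We assume that this number is positive, so that $\Delta$ and $\Delta'$ are $n$-dimensional. After multiplying $f$ and $f'$ by monomials, we have $0\in A$ and $0\in A'$. Let $\Lambda\subset\ZZ^n$ be the lattice generated by $A$, and write
$$\overline\Lambda=\ZZ^n\cap\RR\Lambda, \qquad \ind(A)=[\overline\Lambda:\Lambda].$$
Let $k[A]\subset k[\Lambda][t]$ be the graded algebra generated by the $x^ut$ with $u\in A$.

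For $u\in A$, let $\omega_u$ be the residue of $x^u\Omega/f$. By Lemma~\ref{lem_adjoint}(3) there is a unique
$$a_u=g_u\,\Omega'/f'\in H^0(X',K_{X'}+Z')$$
with residue $\omega_u$. The $g_u$ form a basis of the space of Laurent polynomials supported on $A'$. Each quotient $a_u/a_v=g_u/g_v$ is a unit along $Z'$ and restricts to $x^{u-v}$.

\begin{definition}
We say that $A$ \emph{lifts} if there is a homomorphism $\iota:\overline\Lambda\to\OO_{X',Z'}^*$ such that $\iota(m)|_{Z'}=x^m$ for all $m\in\overline\Lambda$, and $\iota(u-v)=a_u/a_v$ for all $u,v\in A$.
\end{definition}

We say that a birational map $T'\dashrightarrow T$ \emph{extends} $\varphi$ if it is an isomorphism at the generic point of $U(f')$ and restricts to $\varphi$.

\begin{lemma} \label{lem_lift}
Suppose that $A$ lifts.
\begin{enumerate}
\item[(1)] There is an affine isomorphism of lattices $\Lambda\to\Lambda'$ that maps $A$ onto $A'$.
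\item[(2)] We have $\ind(A)\leq\ind(A')$. If equality holds, then $P\cong P'$.
\item[(3)] If equality holds and $\dim P=n$, then $\varphi$ extends to a birational map $T'\dashrightarrow T$. This map induces an isomorphism $\mathcal{R}(f)\to\mathcal{R}(f')$, and $F(\Delta)\cong F(\Delta')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $\iota$ to a ring homomorphism $k[\overline\Lambda]\to\OO_{X',Z'}$. We claim that it is injective. Its kernel is a prime ideal whose elements are divisible by $f$ in $k[\ZZ^n]$. If $\dim P<n$, this ideal is zero, because a non-zero multiple of $f$ has an $n$-dimensional Newton polytope. If $\dim P=n$, it is zero or $(f)$. In the latter case $k(Z)$ embeds in $k(T')$, so $Z$ is unirational, contradicting $H^0(Z,K_Z)\neq0$.

So we get a field embedding $\iota:k(\overline\Lambda)\to k(T')$. It maps $k(\Lambda)$ onto the field generated by the $g_u/g_0$, which is $k(\Lambda')$. Extend it by $t\mapsto g_0t$. Then $x^ut\mapsto g_ut$, so $\iota$ restricts to a graded isomorphism
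\begin{equation} \label{eq_kA}
k[A]\longrightarrow k[A'].
\end{equation}
Lemma~\ref{lem_monoid} now gives (1).

The algebraic closure of $k(\Lambda')$ in $k(T')$ is $k(\overline{\Lambda'})$. Hence $\iota(k(\overline\Lambda))\subset k(\overline{\Lambda'})$, and comparing degrees over $k(\Lambda')$ gives $\ind(A)\leq\ind(A')$. If equality holds, then $\iota$ is an isomorphism $k(\overline\Lambda)[t]\to k(\overline{\Lambda'})[t]$, and it identifies the integral closures of $k[A]$ and $k[A']$ in these rings. These closures are the algebras of the monoids of lattice points in the cones over $P\times\{1\}$ and $P'\times\{1\}$. By Lemma~\ref{lem_monoid}, some affine isomorphism $\overline\Lambda\to\overline{\Lambda'}$ maps $P$ onto $P'$. It extends to $\ZZ^n$, since both lattices are direct summands. This proves (2).

In the situation of (3), $\iota$ is an isomorphism $k(T)\to k(T')$. It maps $\OO_{X,Z}$ into $\OO_{X',Z'}$ and induces $\varphi^*$ on the residue fields. A discrete valuation ring is a maximal proper subring of its fraction field, so $\iota(\OO_{X,Z})=\OO_{X',Z'}$. Thus $\iota$ defines a birational map that extends $\varphi$. By Lemma~\ref{lem_adjoint}(1), it identifies $\mathcal{R}(f)$ with $\mathcal{R}(f')$. Both Fine interiors are $n$-dimensional, so Lemma~\ref{lem_monoid} gives $F(\Delta)\cong F(\Delta')$.
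\end{proof}

\subsection{Interior points and quadratic relations}

This is the place where Section~\ref{sec_roots} is used.

\begin{lemma} \label{lem_interior}
Suppose that $P$ has a lattice point in its relative interior. Then so does $P'$, both $A$ and $A'$ lift, and $\ind(A)=\ind(A')$.
\end{lemma}

\begin{proof}
We may take the lattice point to be $0$. We apply Theorem~\ref{thm_roots} to $Z'\subset X'$, the line bundle $L=K_{X'}+Z'$ and the sections $a_u$. Condition (i) is Lemma~\ref{lem_adjoint}(4), and (ii) is clear. For (iii), let $G$ be a prime divisor on $Z'$. The function
$$u\mapsto\ord_G(\omega_u)=\ord_G(\omega_0)+\ord_G(x^u)$$
is affine and non-negative on $A$. If it vanishes at the relative interior point $0$ of $P$, then it vanishes on all of $A$. This is (iii).

For integers $c_u$, define
$$\iota\Big(\sum_{u\in A}c_uu\Big)=\prod_{u\in A}(a_u/a_0)^{c_u}.$$
If $\sum c_uu=0$, then the product restricts to $1$ on $Z'$, so it equals $1$ by Theorem~\ref{thm_roots}. Hence $\iota$ is a well-defined homomorphism on $\Lambda$. Now let $m\in\overline\Lambda$ and put $r=\ind(A)$. The function $\iota(rm)$ restricts to $(x^m)^r$, so by Theorem~\ref{thm_roots} it has an $r$-th root in $k(X')$. Its $r$-th roots are units along $Z'$, and exactly one of them restricts to $x^m$. Call this root $\iota(m)$. By uniqueness, this extends $\iota$ to a homomorphism on $\overline\Lambda$. So $A$ lifts.

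By Lemma~\ref{lem_lift}(1), some point of $A'$ lies in the relative interior of $P'$. We can therefore exchange the roles of $f$ and $f'$, and find that $A'$ lifts. Lemma~\ref{lem_lift}(2), applied in both directions, gives $\ind(A)=\ind(A')$.
\end{proof}

As a consequence, quadratic relations lift for every polytope.

\begin{lemma} \label{lem_quadric}
If $u_1,u_2,u_3,u_4\in A$ satisfy $u_1+u_2=u_3+u_4$, then $a_{u_1}a_{u_2}=a_{u_3}a_{u_4}$.
\end{lemma}

\begin{proof}
The Laurent polynomial $g_{u_1}g_{u_2}-g_{u_3}g_{u_4}$ is supported on $2P'$ and vanishes on $U(f')$, so it equals $f'h$ for a Laurent polynomial $h$. Suppose that $h\neq0$, and let $m$ be a vertex of its Newton polytope. Then $m+\Delta'\subset2P'$. Since $P'$ lies in the interior of $\Delta'$, every non-zero linear form $\ell$ satisfies
$$\ell(m)\leq2\max_{P'}\ell-\max_{\Delta'}\ell<\max_{P'}\ell.$$
So $m$ is an interior lattice point of $P'$. By Lemma~\ref{lem_interior}, with the roles of $f$ and $f'$ exchanged, $A$ lifts. But then $h=0$, a contradiction.
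\end{proof}

\subsection{The main theorem}

\begin{theorem} \label{thm_main}
Let $n\geq3$, let $f$ and $f'$ be weakly non-degenerate Laurent polynomials in $n$ variables with Newton polytopes $\Delta$ and $\Delta'$, and let $\varphi:U(f')\dashrightarrow U(f)$ be a birational map. Assume that $\Delta^{(1)}$ is non-empty, of dimension $\delta$, and that one of the following holds:
\begin{enumerate}
\item[(a)] $\Delta^{(1)}$ has a lattice point in its relative interior;
\item[(b)] $\Delta^{(1)}$ contains a unimodular copy of $[0,1]^\delta\times\{0\}^{n-\delta}$;
\item[(c)] $F(\Delta)$ is a smooth lattice polytope of dimension $n$.
\end{enumerate}
Then $\Delta'^{(1)}\cong\Delta^{(1)}$. If $\delta=n$, then also $F(\Delta')\cong F(\Delta)$, and $\varphi$ extends to a birational map between the ambient tori that identifies the adjoint rings.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem_lift}, it suffices to show that $A$ lifts and that $\ind(A)=\ind(A')$. In case (a) this is Lemma~\ref{lem_interior}. In the other two cases $\ind(A)=1$.

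\emph{Case (b).} We may assume that $[0,1]^\delta\subset P\subset\RR^\delta$. Define $\iota$ on the standard basis of $\ZZ^\delta$ by $\iota(e_i)=a_{e_i}/a_0$. We claim that $a_u=a_0\,\iota(u)$ for all $u\in A$. For the vertices of the cube, this follows by induction on the number of non-zero coordinates: if the $i$-th coordinate of $u$ is $1$, apply Lemma~\ref{lem_quadric} to $u+0=(u-e_i)+e_i$. For the other points we use induction on the $\ell^1$-distance to the cube. Let $v$ be the vertex of the cube that is congruent to $u$ modulo $2$. The midpoint $p=(u+v)/2$ lies in $A$, and its distance to the cube is at most half that of $u$. Since $a_ua_v=a_p^2$ by Lemma~\ref{lem_quadric}, the claim for $u$ follows. So $A$ lifts.

By Lemma~\ref{lem_lift}(1), $P'$ contains a parallelepiped spanned by a basis of $\Lambda'$. Every class of $\overline{\Lambda'}/\Lambda'$ has a representative in this parallelepiped. Such a representative lies in $P'\cap\ZZ^n=A'\subset\Lambda'$, so $\ind(A')=1$.

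\emph{Case (c).} Here $P=F(\Delta)$. Let $v$ be a vertex of $P$, with primitive edge vectors $e_1,\ldots,e_n$. Define a homomorphism $\iota_v:\ZZ^n\to\OO^*_{X',Z'}$ and rational forms $\alpha_v(u)$ by
$$\iota_v(e_i)=a_{v+e_i}/a_v, \qquad \alpha_v(u)=a_v\,\iota_v(u-v) \quad (u\in\ZZ^n).$$
We show that $\alpha_v$ does not depend on $v$. Let $\tilde v$ be the other end of the edge with direction $e_1$. By Lemma~\ref{lem_quadric}, we have $a_{u+e_1}/a_u=\iota_v(e_1)$ whenever $u$ and $u+e_1$ are in $A$. Hence $\alpha_v(u)=a_u$ for all $u\in A$ on the lines $v+\ZZ e_1$ and $v+e_i+\ZZ e_1$, where $i\geq2$. Since $P$ is smooth, the primitive edge vectors at $\tilde v$ are $-e_1$ and vectors of the form $e_i+c_ie_1$ with $i\geq2$ and $c_i\in\ZZ$. So $\tilde v$ and its $n$ neighbours along the edges all lie on these lines. The maps $\alpha_v$ and $\alpha_{\tilde v}$ agree on this affine basis of $\ZZ^n$, hence everywhere. As the edge graph of $P$ is connected, all $\alpha_v$ are equal to a single map $\alpha$.

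View $\alpha(u)$ as a rational section of $K_{X'}+Z'$. Its order along any prime divisor of $X'$ is an affine function of $u$ that is non-negative at the vertices of $P$. So $\alpha(u)$ is a regular section for all $u\in A$. Its residue is $\omega_u$, and therefore $\alpha(u)=a_u$. This proves that $A$ lifts.

It remains to show that $r=\ind(A')$ equals $1$. Smooth polytopes are very ample \cite[Prop.~2.4.4]{CLS}, so $Y=\Proj k[A]$ is the smooth toric variety of $P$. Let $\overline Z$ be the closure of $U(f)$ in $Y$. The polytope $P=F(\Delta)$ is cut out by finitely many of the inequalities defining the Fine interior, as we saw in the proof of Lemma~\ref{lem_adjoint}. Hence each primitive inner facet normal $\nu$ of $P$ satisfies $\min_P\langle\cdot,\nu\rangle=\min_\Delta\langle\cdot,\nu\rangle+1$. So $P$ is the polytope of $K_Y+\overline Z$, and
\begin{equation} \label{eq_genus}
h^0(Y,K_Y+\overline Z)=\sharp A=\sharp A'.
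\end{equation}

Through \eqref{eq_kA}, $Y$ is also a toric variety for the torus $T_0=\Spec k[\Lambda']$. The isogeny $\pi:T'\to T_0$ has degree $r$. It restricts to $\varphi$ on $U(f')$, so it maps $U(f')$ birationally onto $\overline Z\cap T_0$. Therefore the $r$ translates of $U(f')$ under $\ker\pi$ are distinct, and the norm
$$g=\prod_{\zeta\in\ker\pi}\zeta^*f'\ \in k[\Lambda']$$
is a reduced equation of $\overline Z\cap T_0$. Its Newton polytope is $r\Delta'$. If $\Omega_0$ is an invariant volume form on $T_0$, then every $u\in\Lambda'$ in the interior of $r\Delta'$ gives a section $x'^u\Omega_0/g$ of $K_Y+\overline Z$. Suppose that $r\geq2$. Since $0\in A'$, this applies to all $u\in A'+A'$. There are more than $\sharp A'$ such points, contradicting \eqref{eq_genus}. Hence $r=1$.
\end{proof}

\section{Intrinsicness on \texorpdfstring{$(\PP^1)^n$}{(P1)n} and further consequences} \label{sec_appl}

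We begin with the counterpart of the main theorem of \cite{CC3}.

\begin{theorem} \label{thm_box}
Let $n\geq3$ and let $f'$ be weakly non-degenerate with Newton polytope $\Delta'$. Suppose that $U(f')$ is birationally equivalent to a smooth hypersurface $Z\subset(\PP^1)^n$ of multidegree $(d_1,\ldots,d_n)$. Then $\Delta'^{(1)}=\emptyset$ if some $d_i\leq1$, and otherwise
$$\Delta'^{(1)}\cong[0,d_1-2]\times\cdots\times[0,d_n-2].$$
If all $d_i\geq3$, then moreover $F(\Delta')=\Delta'^{(1)}$.
\end{theorem}

\begin{proof}
If some $d_i\leq1$, the geometric genus is zero. Otherwise $Z$ meets the torus, where it is defined by a weakly non-degenerate $f$. By Lemma~\ref{lem_adjoint}(2), $F(\Delta(f))$ is a translate of the displayed box. This is a lattice polytope, so it equals $\Delta(f)^{(1)}$, and Theorem~\ref{thm_main}(b) applies.
\end{proof}

\begin{remark}
For curves, \cite{CC3} also has the converse: a rectangle forces a smooth model in $\PP^1\times\PP^1$. This is false for $n\geq3$. Let all $d_i\geq3$, and take a general hypersurface of multidegree $(d_1,\ldots,d_n)$ with a double point at a torus-fixed point. Blowing up that point makes the hypersurface smooth and adds $n-3$ times the exceptional divisor to the adjoint class, so the Fine interior is still the box. But the nodal hypersurface is its own canonical model, so it is not birationally equivalent to a smooth hypersurface in $(\PP^1)^n$.
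\end{remark}

\begin{corollary} \label{cor_smooth}
Let $Z\subset X$ and $Z'\subset X'$ be smooth hypersurfaces in smooth projective toric varieties of dimension $n\geq3$, and suppose that $K_X+Z$ is ample. Let $\varphi:Z'\dashrightarrow Z$ be a birational map. Then the polytopes of $K_X+Z$ and $K_{X'}+Z'$ are unimodularly equivalent, and $\varphi$ extends to a birational map $X'\dashrightarrow X$. If $K_{X'}+Z'$ is ample too, then $\varphi$ extends to an isomorphism $X'\to X$.
\end{corollary}

\begin{proof}
Both hypersurfaces are of general type, so they meet the tori. The polytope of an ample divisor on $X$ is a smooth lattice polytope, so Theorem~\ref{thm_main}(c) applies. If both adjoint classes are ample, then $X=\Proj\mathcal{R}(f)$ and $X'=\Proj\mathcal{R}(f')$.
\end{proof}

In particular, every automorphism of such a $Z$ is induced by an automorphism of $X$. No genericity is assumed, so for $n=3$ this includes the surfaces whose Picard number exceeds that of $X$.

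Finally, recall that the \emph{lattice width} $\lw(B)$ of a compact convex set $B\subset\RR^n$ is the infimum of $\max_B\langle\cdot,\nu\rangle-\min_B\langle\cdot,\nu\rangle$ over all non-zero $\nu\in\ZZ^n$. By Khinchine's flatness theorem there is a constant $\Flt(n)$ such that every convex body with $\lw(B)>\Flt(n)$ has an interior lattice point. One can take $\Flt(n)=O(n\log^3n)$ \cite{RR}.

\begin{corollary} \label{cor_wide}
Let $n\geq3$, and let $f$ and $f'$ be weakly non-degenerate with $\lw(\Delta)>3\Flt(n)$. If $U(f)$ and $U(f')$ are birationally equivalent, then $\Delta'^{(1)}\cong\Delta^{(1)}$ and $F(\Delta')\cong F(\Delta)$, and every birational map between them extends to the ambient tori.
\end{corollary}

\begin{proof}
For each $v\in\Delta$, the polytope $v+\frac13(\Delta-v)\subset\Delta$ has an interior lattice point. Let $\nu\in\ZZ^n\setminus\{0\}$. Taking for $v$ a point where $\langle\cdot,\nu\rangle$ is minimal, and then one where it is maximal, we see that the width of $\Delta^{(1)}$ with respect to $\nu$ is at least a third of that of $\Delta$. So $\lw(\Delta^{(1)})>\Flt(n)$. Hence $\Delta^{(1)}$ is $n$-dimensional and has an interior lattice point, and Theorem~\ref{thm_main}(a) applies.
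\end{proof}

\section{Open questions} \label{sec_open}

\begin{enumerate}
\item For $n\geq3$, is $F(\Delta)$ a birational invariant of $U(f)$ without any hypothesis on $\Delta$? Theorem~\ref{thm_main} falls short of this, and we know of no counterexample. When $\dim\Delta^{(1)}=n$, the remaining cases are those where $\Delta^{(1)}$ has no interior lattice point and neither (b) nor (c) holds. There, assumption (iii) of Section~\ref{sec_roots} is not available. Quadratic relations still lift by Lemma~\ref{lem_quadric}, but we cannot control the relations of higher degree or the index $\ind(A')$.
\item Does Theorem~\ref{thm_main} hold in characteristic $p>0$? The proof of Lemma~\ref{lem_surface} breaks down for $p$-th roots, since the cover is then inseparable.
\end{enumerate}

\end{document}
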